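\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\vD}{\varDelta}
\newcommand{\mf}{\mathfrak}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}
\title[Reconstruction for the Hartree equation]{A short proof of Sasaki's
reconstruction theorem for the Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 81U40, 35P25}
\keywords{Hartree equation; inverse scattering; ambiguity function;
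rearrangement inequality}

\begin{abstract}
Sasaki showed that the derivatives $\partial^\beta\widehat V(0)$ of an
exponentially decaying interaction potential can be computed from the
scattering operator of the three-dimensional Hartree equation by solving an
explicit linear system. We give a short proof of this theorem, with the same
system, the same data and the same rate of convergence. All the integral
kernels involved come from one Schwartz function on $\R^6$, and the
invertibility of the system reduces to the rearrangement inequality.
The proof uses only finitely many moments of $V$, and it also yields
Sasaki's stability estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the recovery of a real-valued potential $V\in L^1(\R^3)$ from the
scattering behavior of small solutions of the Hartree equation
\begin{equation}\label{eq:H}
i\partial_t u+\Delta u=F(u):=(V*|u|^2)u,\qquad (t,x)\in\R\times\R^3 .
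\end{equation}
Our purpose is to give a simple proof of the main theorem of Sasaki
\cite{Sasaki2012}.

We begin with the direct problem. Write $\|\cdot\|_p$ for the norm of
$L^p(\R^3)$, $W^1_p$ for the Sobolev space on $\R^3$, and $H^1=W^1_2$. Put
$U(t)=e^{it\Delta}$ and $Z=C_b(\R;H^1)\cap L^3(\R;W^1_{18/5})$. The following
standard result goes back to Strauss \cite{Strauss1981}. Its proof is recalled
in Appendix \ref{sec:appendix}.

\begin{theorem}\label{thm:direct}
For each $M>0$ there are $\delta_0,C_0>0$ with the following property.
If $\|V\|_1\le M$ and $\|\psi\|_{H^1}\le\delta_0$, then \eqref{eq:H} has a
unique solution $u\in Z$ with $U(-t)u(t)\to\psi$ in $H^1$ as $t\to-\infty$.
The limit $S(\psi)=\lim_{t\to+\infty}U(-t)u(t)$ exists in $H^1$ and satisfies
$\|S(\psi)-\psi\|_{H^1}\le C_0\|\psi\|_{H^1}^3$ and
\begin{equation}\label{eq:Born}
\Big\|S(\psi)-\psi+i\int_\R U(-t)F(U(t)\psi)\,dt\Big\|_{H^1}
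\le C_0\|\psi\|_{H^1}^5 .
\end{equation}
\end{theorem}

The map $S$ is the scattering operator, and \eqref{eq:Born} is the Born
approximation. Strauss \cite{Strauss1974} and Weder \cite{Weder1997} used the
small-amplitude behavior of $S$ to recover local nonlinearities. For Hartree
nonlinearities, Watanabe \cite{Watanabe2001} and Sasaki \cite{Sasaki2008}
identified the parameters in potentials of a prescribed shape. Without such an
assumption, Sasaki--Watanabe \cite{SW} recovered $\widehat V(0)$, and Sasaki
\cite{Sasaki2007} recovered the Taylor coefficients of $\widehat V$ for
radial $V$.

In \cite{Sasaki2012}, Sasaki dispensed with radial symmetry. Under the
condition
\begin{enumerate}[(V1)]
\item $e^{A|x|}V\in L^1(\R^3)$ for some $A>0$,
\end{enumerate}
he expressed every $\partial^\beta\widehat V(0)$ in terms of $S$, with a rate
of convergence and a stability estimate. The hardest part of his proof is the
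invertibility of a certain matrix of moments.

More recently, Watanabe \cite{Watanabe2019} treated a class of radial
potentials by a high-velocity limit. Campos--Killip--Murphy--Vi\c san proved
that $S$ determines any potential with $|V(x)|\le C(|x|^{-2}+|x|^{-c})$,
$2\le c<3$, first in the radial case \cite{CKMV1} and then in general
\cite{CKMV2}. Their theorems are uniqueness statements for a different class
of potentials, and do not give Sasaki's formula or his estimates. We know of no
proof of Sasaki's theorem other than the original one.

\subsection{Notation}
Let $\Nz=\{0,1,2,\dots\}$, $\Sc=\Sc(\R^3)$, $\bra{f,g}=\int f\overline g\,dx$,
$\bra\xi=(1+|\xi|^2)^{1/2}$ and
\[
\widehat f(\xi)=\F f(\xi)=(2\pi)^{-3/2}\int_{\R^3}e^{-ix\cdot\xi}f(x)\,dx .
\]
Fix $N\in\Nz$, $\ep\in\{0,1\}^3$ and $\phi,\tphi\in\Sc\setminus\{0\}$. The
objects defined below are those of \cite{Sasaki2012}, with these four
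parameters omitted from the symbols. Put
\[
L=2N+|\ep|,\qquad N^*=(N+1)(N+2)/2 .
\]
Let $m$ be the least index with $\ep_m=1$, and let $m=1$ if $\ep=0$. Let
$w=(w_1,w_2,w_3)$ be the vector $(0,1,N+1)$ with its first and $m$-th entries
exchanged. For $0\le\nu\le1$, with the convention $0^0=1$, define
\begin{align*}
D_\nu&=\mathrm{diag}(\nu^{w_1},\nu^{w_2},\nu^{w_3}),\qquad
U_\nu(t)=\F^{-1}e^{-it|D_\nu\xi|^2}\F,\\
\Phi_\nu(t,\xi)&=\F\big(|U_\nu(t)\phi|^2\big)(\xi)\;
\overline{\F\big(\overline{U_\nu(t)\phi}\;U_\nu(t)\tphi\big)(\xi)},\\
c_\beta(\nu)&=\int_{\R^{1+3}}\xi^\beta\,\Phi_\nu(t,\xi)\,d(t,\xi),
\qquad\beta\in\Nz^3 .
\end{align*}
The convergence of these integrals, in the cases that we use, is shown in
Section \ref{sec:pre}. In the symbols of \cite{Sasaki2012}, we have
$\lambda D_\nu=D^{\lambda,\nu}_{N,\ep}$, $w\cdot\beta=P_{N,\ep}(\beta)$,
$\Phi_\nu=\Phi_{N,\ep}(\phi,\tphi,\nu;\cdot)$ and
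$\Phi_0=\Phi_\ep(\phi,\tphi;\cdot)$.

There are $N^*$ multi-indices $\alpha$ with $|\alpha|=N$. The numbers
$w\cdot\alpha$ are distinct, because two of the entries of $\alpha$ are the
digits of $w\cdot\alpha$ in base $N+1$. We may therefore list the
multi-indices $2\alpha+\ep$ as $\beta(1),\dots,\beta(N^*)$ in such a way that
the first of the two sequences
\[
p_k=w\cdot\beta(k),\qquad q_j=(N+1)^{2(j-1)}\qquad(1\le j,k\le N^*)
\]
is strictly increasing. The second is strictly increasing as well.

For $0<\nu\le 1$ and small $\lambda>0$, we measure the quantity
\[
h_\nu(\lambda)=\frac{i\nu^{N+2}}{(2\pi)^{3/2}}\,\lambda^{-3N-7}
\Big\langle(S-\mathrm{id})\big(\lambda^{N+4}\phi\circ(\lambda D_\nu)\big),\,
\tphi\circ(\lambda D_\nu)\Big\rangle .
\]
We shall apply to it the difference operator
\[
\vD^L_\lambda h(\lambda)=\sum_{l=0}^L(-1)^{L-l}\binom Ll h\big((l+1)\lambda\big).
\]
For $0<\mu<1$ put $\mu_j=\mu^{q_j}$, and define two column vectors and an
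$N^*\times N^*$ matrix by
\begin{gather*}
\mf a=\big(\partial^{\beta(k)}\widehat V(0)\big)_k,\qquad
\mf J^\lambda(\mu)=\big(\lambda^{-L}\vD^L_\lambda h_{\mu_j}(\lambda)\big)_j,\\
\mf M(\mu)=\Big(\frac{L!}{\beta(k)!}\,\mu_j^{\,p_k}\,
c_{\beta(k)}(\mu_j)\Big)_{j,k}.
\end{gather*}
The vector $\mf a$ is the unknown, $\mf J^\lambda(\mu)$ is computed from $S$,
and $\mf M(\mu)$ does not involve $V$.

Finally, let $E_j$ be the reflection $x_j\mapsto-x_j$, and consider the
conditions
\begin{enumerate}[(C1)]
\item $\phi\circ E_j=\phi$ for $j=1,2,3$;
\item $\tphi\circ E_j=(-1)^{\ep_j}\tphi$ for $j=1,2,3$;
\item $c_{\beta(k)}(0)\ne0$ for $k=1,\dots,N^*$.
\end{enumerate}
We call the pair $(\phi,\tphi)$ \emph{admissible} if either $\ep=0$,
$\tphi=\phi$ and (C1) holds, or $\ep\ne0$ and (C1)--(C3) hold. In both cases
(C2) holds. Admissible pairs exist for all $N$ and $\ep$ by Proposition
\ref{prop:Gauss}.

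\subsection{Main Results}
The following are Theorem 1.2 and Corollary 1.3 of \cite{Sasaki2012}, with
(V1) relaxed to a moment condition in the quantitative statements.

\begin{theorem}\label{thm:main}
Let $(\phi,\tphi)$ be admissible. There is $\widetilde\mu\in(0,1)$ such that
$\mf M(\mu)$ is invertible for all $\mu\in(0,\widetilde\mu)$. For each such
$\mu$ and each $M>0$, there are $\lambda_\mu,C_\mu>0$, depending only on
$N,\ep,M,\mu,\phi,\tphi$, with the following property. If $\|V\|_1\le M$ and
$\||x|^{L+1}V\|_1\le K<\infty$, then
\begin{equation}\label{eq:main}
\big|\mf a-\mf M(\mu)^{-1}\mf J^\lambda(\mu)\big|\le C_\mu(1+K)\lambda,
\qquad 0<\lambda<\lambda_\mu .
\end{equation}
In particular,
$\mf a=\mf M(\mu)^{-1}\lim_{\lambda\to0}\mf J^\lambda(\mu)$.
\end{theorem}

\begin{cor}\label{cor:main}
Let $\|V_1\|_1,\|V_2\|_1\le M$, let $S_1,S_2$ be the corresponding scattering
operators, and put
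\[
d=\sup\big\{\|S_1(\psi)-S_2(\psi)\|_{H^1}/\|\psi\|_{H^1}^3;\
0<\|\psi\|_{H^1}\le\delta_0\big\}.
\]
\begin{enumerate}[(1)]
\item If $\beta\in\Nz^3$ and $\||x|^{|\beta|+1}V_j\|_1\le K$ for $j=1,2$, then
\[
\big|\partial^\beta\widehat V_1(0)-\partial^\beta\widehat V_2(0)\big|
\le C\big(d^{1/(|\beta|+2)}+d\big),
\]
where $C$ depends only on $|\beta|$, $M$ and $K$.
\item If $V_1$ and $V_2$ satisfy \textup{(V1)} and $S_1=S_2$, then $V_1=V_2$.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem:constants}
Under (V1), Theorem \ref{thm:main} applies for all $N$ and $\ep$, with
$K=((L+1)/A)^{L+1}\|e^{A|x|}V\|_1$. In \cite{Sasaki2012} the constants are said
to depend on $V$ only through $A$ and $\|V\|_1$. A weighted norm of $V$, which
does appear in the proof given there, has to be added to that list.

Indeed, take $N=0$, $\ep=(1,0,0)$ and $V_R(x)=V_0(x_1-R,x_2,x_3)$, where
$V_0\in C_c(\R^3)$ and $\widehat V_0(0)\ne0$. Every $V_R$ satisfies (V1) with
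$A=1$, and $\|V_R\|_1=\|V_0\|_1$. For fixed $\lambda$, Theorem
\ref{thm:direct} bounds $\mf J^\lambda(\mu)$ uniformly in $R$, whereas
$\mf a=\partial_1\widehat V_0(0)-iR\widehat V_0(0)$ is unbounded. So the factor
$1+K$ cannot be dropped from \eqref{eq:main}. The pair $(V_R,0)$ shows
likewise that $C$ in Corollary \ref{cor:main} must depend on $K$.
\end{rem}

\begin{rem}\label{rem:compare}
The use of the Born approximation, dilations and parity is Sasaki's, and so is
the idea of isolating one term of $\det\mf M(\mu)$. The proof becomes shorter
for three reasons.
\begin{enumerate}[(i)]
\item We write $\Phi_\nu(t,\xi)=G(tD_\nu^2\xi,\xi)$ with a single Schwartz
function $G$. Decay uniform in $\nu$ and continuity at $\nu=0$ can be read off
from this formula. Together with a power bound for the moments, it replaces
the oscillatory integral estimates, the convergence arguments and the
logarithmic bound of \cite[Propositions 2.2--2.5]{Sasaki2012}.
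\item The dominant term of the determinant is found by exchanging two
indices. This replaces Steps I and II in the proof of
\cite[Lemma 2.1]{Sasaki2012}, which rest on the geometric growth of $q_j$.
Our proof works for every increasing positive sequence, for instance $q_j=j$.
\item We expand $h_\nu$ at $\lambda=0$ before taking differences. Then
$\vD_\lambda^L$ acts on a polynomial, and no comparison of differences with
derivatives \cite[Proposition A.3]{Sasaki2012} is needed.
\end{enumerate}
The tools are classical. The function $G$ is a product of ambiguity functions
\cite[Chapter 1]{Folland}, and evaluation at $(t\xi,\xi)$ is the usual way to
exhibit phase mixing in kinetic theory \cite{MV}. The exchange argument is the
proof of the rearrangement inequality \cite[Theorem 368]{HLP}; compare the
tropical Vandermonde determinant in \cite[Section 6]{IR}.
\end{rem}

Section \ref{sec:pre} establishes the invertibility of $\mf M(\mu)$. The two
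main results are deduced in Section \ref{sec:proof}. Appendix
\ref{sec:appendix} contains an example of an admissible pair and the proof of
Theorem \ref{thm:direct}.

\section{Preliminaries}\label{sec:pre}

From now on $(\phi,\tphi)$ is admissible. The goal of this section is the
following lemma.

\begin{lem}\label{lem:M}
The matrix $\mf M(\mu)$ is invertible for all sufficiently small $\mu>0$.
\end{lem}

For $f,g\in\Sc$, introduce the ambiguity function
\[
\Am_{f,g}(y,\xi)=(2\pi)^{-3/2}\int_{\R^3}e^{-2iy\cdot\eta}\,
\overline{\widehat f(\eta-\xi/2)}\,\widehat g(\eta+\xi/2)\,d\eta ,
\]
and put $G=\Am_{\phi,\phi}\,\overline{\Am_{\phi,\tphi}}$.

\begin{prop}\label{prop:G}
We have $G\in\Sc(\R^6)$ and
\begin{equation}\label{eq:G}
\Phi_\nu(t,\xi)=G(tD_\nu^2\xi,\xi),\qquad 0\le\nu\le1 .
\end{equation}
\end{prop}

\begin{proof}
Up to a dilation, $\Am_{f,g}$ is a partial Fourier transform of a Schwartz
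function of $(\eta,\xi)$, so it belongs to $\Sc(\R^6)$. The convolution theorem
gives $\F(\overline uv)(\xi)=\Am_{u,v}(0,\xi)$. Take $u=U_\nu(t)f$ and
$v=U_\nu(t)g$. Since
\[
|D_\nu(\eta+\xi/2)|^2-|D_\nu(\eta-\xi/2)|^2=2\eta\cdot D_\nu^2\xi,
\]
we get $\F(\overline uv)(\xi)=\Am_{f,g}(tD_\nu^2\xi,\xi)$, and \eqref{eq:G}
follows.
\end{proof}

\begin{prop}\label{prop:moments}
Let $0<\nu\le1$.
\begin{enumerate}[(1)]
\item For $r\ge0$ and $0<\theta<1$, we have
$\int_{\R^{1+3}}\bra\xi^r|\Phi_\nu|\,d(t,\xi)\le C_{r,\theta}\,\nu^{-2\theta}$.
\item $c_\beta(\nu)=0$ unless $\beta\equiv\ep\pmod 2$.
\item $\liminf_{\nu\to0}|c_{\beta(k)}(\nu)|>0$ for every $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition \ref{prop:G},
\begin{equation}\label{eq:decay}
\bra\xi^r|\Phi_\nu(t,\xi)|\le\frac{C_r\bra\xi^{-4}}{1+t^2|D_\nu^2\xi|^2},
\end{equation}
with $C_r$ independent of $\nu\in[0,1]$. The integral of the right side in $t$
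is $\pi C_r\bra\xi^{-4}/|D_\nu^2\xi|$. Choose an index $n$ with $w_n=1$. Since
$w_m=0$,
\[
|D_\nu^2\xi|\ge\max\{|\xi_m|,\nu^2|\xi_n|\}
\ge\nu^{2\theta}|\xi_m|^{1-\theta}|\xi_n|^\theta .
\]
The function $\bra\xi^{-4}|\xi_m|^{\theta-1}|\xi_n|^{-\theta}$ is integrable,
because $\bra\xi^{-4}\le\prod_j\bra{\xi_j}^{-4/3}$. This proves (1).

(2) The reflection $E_j$ commutes with $\F$ and $U_\nu(t)$, so (C1) and (C2)
give $\Phi_\nu(t,E_j\xi)=(-1)^{\ep_j}\Phi_\nu(t,\xi)$. Hence
$c_\beta(\nu)=(-1)^{\beta_j+\ep_j}c_\beta(\nu)$ for $j=1,2,3$.

(3) Write $\beta=\beta(k)$. If $\ep\ne0$, then $\beta_m\ge1$. By
\eqref{eq:decay}, the functions $\xi^\beta\Phi_\nu$, $0\le\nu\le1$, have the
common integrable majorant $C\bra\xi^{-4}|\xi_m|(1+t^2\xi_m^2)^{-1}$. They are
continuous in $\nu$ by \eqref{eq:G}. Thus $c_\beta(\nu)\to c_\beta(0)$, which
is nonzero by (C3).

If $\ep=0$, then $\xi^\beta\ge0$, $G=|\Am_{\phi,\phi}|^2\ge0$ and
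$G(0,0)=(2\pi)^{-3}\|\phi\|_2^4>0$. Choose $\rho>0$ such that
$G(y,\xi)\ge G(0,0)/2$ for $|y|,|\xi|\le\rho$. Keeping only the region
$|t|\le1$, $|\xi|\le\rho$ and using \eqref{eq:G}, we obtain
$c_\beta(\nu)\ge G(0,0)\int_{|\xi|\le\rho}\xi^\beta\,d\xi>0$ for all $\nu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:M}]
Since $\theta$ can be taken arbitrarily small, parts (1) and (3) of
Proposition \ref{prop:moments} give $|c_{\beta(k)}(\nu)|=\nu^{o(1)}$ as
$\nu\to0$. So the $(j,k)$ entry of $\mf M(\mu)$ has modulus
$\mu^{q_jp_k+o(1)}$ as $\mu\to0$. In the expansion of $\det\mf M(\mu)$, the
term of a permutation $\sigma$ therefore has modulus $\mu^{e(\sigma)+o(1)}$,
where
\[
e(\sigma)=\sum_j q_j\,p_{\sigma(j)} .
\]
If $j<l$ and $\sigma(j)<\sigma(l)$, then exchanging $\sigma(j)$ and $\sigma(l)$
lowers $e(\sigma)$ by $(q_l-q_j)(p_{\sigma(l)}-p_{\sigma(j)})>0$. Hence the
decreasing permutation is the only minimizer of $e$. Its term is nonzero for
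small $\mu$, and the ratio of any other term to it tends to $0$. Thus
$\det\mf M(\mu)\ne0$ for small $\mu$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

Choose $\widetilde\mu\in(0,1)$ by Lemma \ref{lem:M}, and fix
$\mu\in(0,\widetilde\mu)$. In the proof of the theorem, all constants depend
only on $N,\ep,M,\mu,\phi,\tphi$.

\subsection{Proof of Theorem \ref{thm:main}}
Let $\nu$ be one of the numbers $\mu_j$. For $0<\lambda\le1$ put
$B=\lambda D_\nu$, $\psi=\lambda^{N+4}\phi\circ B$ and $\chi=\tphi\circ B$.
Since $\det B=\lambda^3\nu^{N+2}$,
\begin{equation}\label{eq:size}
\|\psi\|_{H^1}\le C\lambda^{N+5/2},\qquad\|\chi\|_2\le C\lambda^{-3/2}.
\end{equation}
Choose $\lambda_\mu>0$ so that $\lambda\le1$ and $\|\psi\|_{H^1}\le\delta_0$
whenever $\lambda<(L+1)\lambda_\mu$, for each of the numbers $\nu=\mu_j$.

By Plancherel's theorem, for $u,v\in\Sc$,
\[
\bra{F(u),v}=(2\pi)^{3/2}\int_{\R^3}\widehat V\;\F(|u|^2)\,
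\overline{\F(\overline uv)}\,d\xi .
\]
Also $U(t)(f\circ B)=(U_\nu(\lambda^2t)f)\circ B$ and
$\F(f\circ B)=(\det B)^{-1}\widehat f\circ B^{-1}$. Changing variables, we find
\[
\int_\R\bra{F(U(t)\psi),U(t)\chi}\,dt
=\frac{(2\pi)^{3/2}\lambda^{3N+12}}{\lambda^2\det B}
\int_{\R^{1+3}}\widehat V(B\xi)\,\Phi_\nu(t,\xi)\,d(t,\xi).
\]
By \eqref{eq:Born} and \eqref{eq:size}, the left side differs from
$i\bra{S(\psi)-\psi,\chi}$ by $O(\lambda^{5N+11})$. Therefore
\begin{equation}\label{eq:h}
h_\nu(\lambda)=\int_{\R^{1+3}}\widehat V(\lambda D_\nu\xi)\,
\Phi_\nu(t,\xi)\,d(t,\xi)+O(\lambda^{2N+4}).
\end{equation}

The function $\widehat V(\zeta)$ differs from its Taylor polynomial of degree
$L$ at $0$ by at most $K|\zeta|^{L+1}$. Insert this in \eqref{eq:h}, and use
Proposition \ref{prop:moments}(1) and $2N+4\ge L+1$. We obtain
\[
h_\nu(\lambda)=\sum_{|\beta|\le L}\frac{\partial^\beta\widehat V(0)}{\beta!}\,
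\nu^{w\cdot\beta}c_\beta(\nu)\,\lambda^{|\beta|}
+O\big((1+K)\lambda^{L+1}\big)
\]
for $0<\lambda<(L+1)\lambda_\mu$.

Now $\vD_\lambda^L$ is the $L$-th forward difference with step $\lambda$,
taken at the point $\lambda$. It sends a polynomial $\sum_{l\le L}b_l\lambda^l$
to $L!\,b_L\lambda^L$, and it preserves the order of the remainder. Hence, for
$0<\lambda<\lambda_\mu$,
\[
\lambda^{-L}\vD_\lambda^Lh_\nu(\lambda)
=\sum_{|\beta|=L}\frac{L!}{\beta!}\,\nu^{w\cdot\beta}c_\beta(\nu)\,
\partial^\beta\widehat V(0)+O\big((1+K)\lambda\big).
\]
By Proposition \ref{prop:moments}(2), only $\beta(1),\dots,\beta(N^*)$
contribute to the sum. With $\nu=\mu_j$, this is the $j$-th row of
\[
\mf J^\lambda(\mu)=\mf M(\mu)\,\mf a+O\big((1+K)\lambda\big).
\]
Multiplying by $\mf M(\mu)^{-1}$ gives \eqref{eq:main}.\qed

\subsection{Proof of Corollary \ref{cor:main}}
Choose $N$, $\ep$ and $k$ such that $\beta=\beta(k)$; then $L=|\beta|$. Take
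the pair of Proposition \ref{prop:Gauss} and $\mu=\widetilde\mu/2$. By
\eqref{eq:size}, the functions $h_\nu$ of the two potentials differ by at most
\[
C\lambda^{-3N-7}\,d\,\|\psi\|_{H^1}^3\|\chi\|_2\le Cd\lambda^{-1}.
\]
So the two vectors $\mf J^\lambda(\mu)$ differ by at most $Cd\lambda^{-L-1}$,
and \eqref{eq:main} yields
\[
\big|\partial^\beta\widehat V_1(0)-\partial^\beta\widehat V_2(0)\big|
\le C\big(\lambda+d\lambda^{-L-1}\big),\qquad0<\lambda<\lambda_\mu ,
\]
where $C$ now depends also on $K$. If $d>0$, take
$\lambda=\min\{\lambda_\mu/2,\,d^{1/(L+2)}\}$. If $d=0$, let $\lambda\to0$.
This proves (1).

Under (V1), the function $\widehat V_1-\widehat V_2$ is holomorphic in a tube
$|\mathrm{Im}\,\xi|<A$. If $S_1=S_2$, then all its derivatives vanish at $0$
by (1), so it vanishes identically. This proves (2).\qed

\appendix
\section{Supplementary Propositions}\label{sec:appendix}

The following example is the Gaussian case of
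\cite[Proposition A.2]{Sasaki2012}. Here it can be checked by computing $G$.

\begin{prop}\label{prop:Gauss}
The pair $\phi(x)=e^{-|x|^2/2}$, $\tphi=\partial^\ep\phi$ is admissible for all
$N$ and $\ep$.
\end{prop}

\begin{proof}
Only (C3), for $\ep\ne0$, needs proof. Gaussian integration gives
\[
\Am_{\phi,\tphi}(y,\xi)=2^{-3/2}(y+i\xi/2)^\ep e^{-|y|^2-|\xi|^2/4},
\]
and $\Am_{\phi,\phi}$ is the case $\ep=0$ of this formula. Since $D_0$ is the
projection onto the $m$-th axis, \eqref{eq:G}, whose proof does not use
admissibility, becomes
\[
\Phi_0(t,\xi)=\tfrac18(-i/2)^{|\ep|-1}(t-i/2)\,\xi^\ep\,
e^{-2t^2\xi_m^2-|\xi|^2/2}.
\]
The part that is odd in $t$ integrates to zero. Thus
\[
c_{2\alpha+\ep}(0)=\tfrac18(-i/2)^{|\ep|}
\int_{\R^{1+3}}\xi^{2\alpha+2\ep}e^{-2t^2\xi_m^2-|\xi|^2/2}\,d(t,\xi)\ne0 .
\qedhere
\]
\end{proof}

We finish with the standard argument for the direct problem.

\begin{proof}[Proof of Theorem \ref{thm:direct}]
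Let $X=L^3(\R;W^1_{18/5})$ and $Y=L^1(\R;H^1)$. We have
$W^1_{18/5}\subset L^9$ and $\frac29+\frac5{18}=\frac12$. So the product rule
and the inequalities of H\"older and Young give
$\|(V*(u_1\overline{u_2}))u_3\|_Y\le CM\prod_j\|u_j\|_X$. Hence
\begin{equation}\label{eq:Lip}
\|F(u)-F(v)\|_Y\le CM\big(\|u\|_X+\|v\|_X\big)^2\|u-v\|_X .
\end{equation}
The Strichartz estimates \cite[Theorem 2.3.3]{Cazenave} state that, for some
$C_1>0$,
\[
\|U(\cdot)\psi\|_Z\le C_1\|\psi\|_{H^1},\qquad
\Big\|\int_{-\infty}^tU(t-s)f(s)\,ds\Big\|_Z\le C_1\|f\|_Y .
\]
For $\delta_0$ small in terms of $M$, the map
\[
u\mapsto U(t)\psi-i\int_{-\infty}^tU(t-s)F(u(s))\,ds
\]
is therefore a contraction on the ball $\|u\|_Z\le2C_1\|\psi\|_{H^1}$. Its
fixed point is the required solution. Uniqueness in $Z$ follows by applying
\eqref{eq:Lip} on successive time intervals on which two solutions are small
in $X$.

Since $\|F(u)\|_Y\le C\|\psi\|_{H^1}^3$, the limit $S(\psi)$ exists and equals
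$\psi-i\int_\R U(-t)F(u(t))\,dt$. Moreover, both $\|S(\psi)-\psi\|_{H^1}$ and
$\|u-U(\cdot)\psi\|_Z$ are at most $C\|\psi\|_{H^1}^3$. Then \eqref{eq:Lip}
gives $\|F(u)-F(U(\cdot)\psi)\|_Y\le C\|\psi\|_{H^1}^5$, which implies
\eqref{eq:Born}.
\end{proof}

\end{document}
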